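\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{pa}[lem]{}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\inv}{inv}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gal}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}

\title{Schur Indices and Stable Equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Turull has conjectured that McKay bijections can be chosen to preserve character fields and Schur indices over $\Q_p$. We show that much of this arithmetic is already forced by a stable equivalence of Morita type over $\Z_p$. Such an equivalence between blocks induces a Galois-equivariant bijection between the characters that are not $p$-rational, and this bijection preserves Hasse invariants. For the $p$-rational characters it preserves the non-trivial primary parts of the Hasse invariants. For exceptional characters of an arbitrary finite group we obtain a correspondence that preserves character fields and Brauer classes over $\Q$.
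\end{abstract}

\maketitle

\section{Introduction}

\begin{pa}
The arithmetic of an irreducible character $\chi$ of a finite group $G$ is recorded by its field of values and by a class in the Brauer group of that field, whose index is the Schur index of $\chi$. Schaeffer Fry and Taylor \cite{SFT} studied the first invariant for symplectic and special orthogonal groups, with a view to Navarro's refinement \cite{Nav} of the McKay Conjecture. A further refinement, due to Turull \cite{Tur}, involves both invariants. If $P$ is a Sylow $p$-subgroup of $G$, it predicts a bijection $\Irr_{p'}(G)\to\Irr_{p'}(N_G(P))$ preserving character fields and Schur indices over $\Q_p$.

The McKay Conjecture is now a theorem of Cabanes--Sp\"ath \cite{CS}, and Navarro's refinement is known for $p=2$ by Ruhstorfer--Schaeffer Fry \cite{RSF}. Farmar--Taylor \cite{FT} have recently proved Turull's conjecture for finite reductive groups at the defining prime, and they survey the other known cases.

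A derived equivalence over $\Z_p$ preserves both invariants, which is one reason to study the descent of such equivalences, see \cite{KL}. However, local group theory more readily supplies stable equivalences, and these need not send irreducible characters to irreducible characters, even up to sign. Here we ask what survives.
\end{pa}

\begin{pa}\label{pa:setup}
Let $F$ be a finite extension of $\Q_p$ with ring of integers $\cO$. By an \emph{order} we mean an $\cO$-algebra $A$, free of finite rank over $\cO$, such that $F\otimes A$ is semisimple. We say that orders $A$ and $B$ are \emph{stably equivalent} if there is a $(B,A)$-bimodule $M$, finitely generated and projective on either side, such that
\begin{equation}\label{eq:stable}
M^*\otimes_B M\cong A\oplus U\qquad\text{and}\qquad M\otimes_A M^*\cong B\oplus V,
\end{equation}
where $M^*=\Hom_\cO(M,\cO)$ and $U$, $V$ are projective bimodules. This is Brou\'e's notion of a stable equivalence of Morita type \cite{Bro}, induced by a bimodule and its dual.

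Write $\Irr(A)$ for the set of absolutely irreducible characters of $F\otimes A$. For $\chi\in\Irr(A)$, let $\inv(\chi)\in\Q/\Z$ be the Hasse invariant of the corresponding central simple $F(\chi)$-algebra. Its order is the Schur index of $\chi$ over $F$. We call $\chi$ \emph{ramified} if $F(\chi)/F$ is ramified, and \emph{unramified} otherwise. For a block of $\Z_pG$, the unramified characters are the $p$-rational ones.
\end{pa}

\begin{mthm}\label{thm:A}
Assume $A$ and $B$ are stably equivalent orders. Then there is a $\Gal(\overline F/F)$-equivariant bijection $\Omega$ from the ramified characters of $A$ to those of $B$. In particular $F(\Omega(\chi))=F(\chi)$. If $F(\chi)/F$ is Galois, then $\inv(\Omega(\chi))=\inv(\chi)$.
\end{mthm}

\begin{pa}
The Galois hypothesis is automatic for blocks of finite groups, whose character fields are abelian. For unramified characters we work one prime at a time. We write $\inv(\chi)_\ell\in\Q_\ell/\Z_\ell$ for the $\ell$-primary part of $\inv(\chi)$.
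\end{pa}

\begin{mthm}\label{thm:B}
Assume $A$ and $B$ are stably equivalent orders, all of whose character fields are Galois over $F$. Let $K\subseteq\overline F$ be a finite extension of $F$, let $\ell$ be any prime, and let $0\neq\alpha\in\Q_\ell/\Z_\ell$. Then $A$ and $B$ have the same number of irreducible characters $\chi$ satisfying $F(\chi)=K$ and $\inv(\chi)_\ell=\alpha$.
\end{mthm}

\begin{pa}\label{pa:exc}
The method behind Theorem~\ref{thm:A} also works over $\Q$, and gives a statement about every finite group. Let $H\leqslant G$, and let $\Sigma$ be the set of $g\in G$ whose $p$-part fixes exactly one point of $G/H$. For $X\in\{G,H\}$, let $\Exc(X)$ be the set of $\chi\in\Irr(X)$ that are not $p$-rational but whose values on $X\setminus\Sigma$ are $p$-rational.

If $H=N_G(P)$, then $g\in\Sigma$ exactly when its $p$-part lies in a unique Sylow $p$-subgroup, that is, when it is picky in the sense of \cite{Mor}. If $H$ is strongly $p$-embedded, then $\Sigma$ is the set of $p$-singular elements and $\Exc(X)$ consists of all the characters that are not $p$-rational.
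\end{pa}

\begin{mthm}\label{thm:C}
For any finite groups $H\leqslant G$ there is a bijection $\Omega:\Exc(G)\to\Exc(H)$ such that the following hold:
\begin{enumerate}
\item[(i)] $\Omega$ commutes with $\Gal(\overline\Q/\Q)$ and with all automorphisms of $G$ stabilising $H$,
\item[(ii)] $\chi$ and $\Omega(\chi)$ define the same class in the Brauer group of $\Q(\chi)=\Q(\Omega(\chi))$.
\end{enumerate}
In particular, $\Omega$ preserves Frobenius--Schur indicators and Schur indices over every field of characteristic zero.
\end{mthm}

\begin{mcor}\label{cor:D}
Assume $G$ has an abelian Sylow $p$-subgroup $P$ that meets its other conjugates trivially. For each prime $\ell$ there is a bijection $\Omega:\Irr_{p'}(G)\to\Irr_{p'}(N_G(P))$ such that, taking $F=\Q_p$, the following hold:
\begin{enumerate}
\item[(i)] $\inv(\Omega(\chi))_\ell=\inv(\chi)_\ell$ for all $\chi$,
\item[(ii)] $\Q_p(\Omega(\chi))=\Q_p(\chi)$ whenever $\inv(\chi)_\ell\neq0$,
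\item[(iii)] if $\chi$ is not $p$-rational, then $\chi$ and $\Omega(\chi)$ have the same character field and Brauer class over $\Q$.
\end{enumerate}
If $p$ is a Fermat prime and $\ell=2$, then $\Omega$ preserves all Hasse invariants.
\end{mcor}

\begin{pa}
These results fall short of Turull's conjecture in three ways. They say nothing about heights. They do not match the different primary parts simultaneously for unramified characters. Finally, they do not control the fields of unramified characters of Schur index one. The last omission is unavoidable in the generality of \ref{pa:setup}, because $A$ is stably equivalent to $A\times\cO'$ for any finite unramified extension $\cO'$ of $\cO$.

Two ingredients of the proofs are classical. That a stable equivalence induces an isometry on the virtual characters orthogonal to the projective ones is due to Brou\'e \cite{Bro}. Recovering characters from differences of norm two is the Brauer--Suzuki method of exceptional characters, see \cite[Ch.~7]{Isa}. The use of multiplicities to compare Schur indices is also standard, see \cite{Fei} and \cite[Lem.~2.6]{FT}. What we add is the transfer of Brauer classes along stable equivalences. Theorems~\ref{thm:A}--\ref{thm:C} do not use the classification of finite simple groups, whereas Corollary~\ref{cor:D} does.
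\end{pa}

\subsection*{Structure of the Paper}
\begin{pa}
Section~\ref{sec:exc} treats exceptional characters and their Brauer classes over an arbitrary field of characteristic zero. In Section~\ref{sec:ram} we study projective bimodules and prove Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:unram}, and the results on finite groups in Section~\ref{sec:groups}.
\end{pa}

\subsection*{Notation}
\begin{pa}\label{pa:notn}
Let $k$ be a field of characteristic zero and $S$ a finite-dimensional semisimple $k$-algebra. We denote by $\Irr(S)$ the set of characters $S\to\overline k$ of the simple $\overline k\otimes S$-modules, and by $V_\chi$ a module affording $\chi$. The lattice $\Z\Irr(S)$ carries the form $\langle-,-\rangle$ for which $\Irr(S)$ is orthonormal. For $\sigma\in\Gal(\overline k/k)$ we write $\chi^\sigma(s)=\chi(s)^\sigma$.

If $k(\chi)\subseteq L\subseteq\overline k$, then $[\chi]_L\in\Br(L)$ denotes the class of the simple factor of $L\otimes S$ belonging to $\chi$. This class is compatible with extension of $L$, and we set $[\chi]=[\chi]_{k(\chi)}$. Brauer groups are written additively, and a subscript $\ell$ denotes the $\ell$-primary part. Recall that the index of $[\chi]$ divides the multiplicity of $\chi$ in the character of any $S$-module.

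Over $p$-adic fields we use two standard facts, see \cite[Ch.~XIII]{Ser}. A finite extension of scalars multiplies the Hasse invariant by its degree, and the invariant is unchanged by a continuous isomorphism of the base field. Thus $\inv(\chi^\sigma)=\inv(\chi)$.
\end{pa}

\section{Exceptional Characters and Brauer Classes}\label{sec:exc}

\begin{pa}\label{pa:phi}
Let $S$ and $T$ be finite-dimensional semisimple $k$-algebras, put $\gal=\Gal(\overline k/k)$, and let $X$ be a finite-dimensional $(T,S)$-bimodule. There are integers $m(\chi,\psi)\geqslant0$ with
\[
\overline k\otimes X\cong\bigoplus_{\chi\in\Irr(S),\ \psi\in\Irr(T)}(V_\psi\otimes V_\chi^*)^{\oplus m(\chi,\psi)}.
\]
Tensoring with $X$ induces the map
\[
\Phi_X:\Z\Irr(S)\to\Z\Irr(T),\qquad \Phi_X(\chi)=\sum_\psi m(\chi,\psi)\psi .
\]
It is $\gal$-equivariant because $X$ is defined over $k$. Dualising the decomposition shows that $\Phi_{X^*}$ is adjoint to $\Phi_X$.
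\end{pa}

\begin{lem}\label{lem:mult}
If $k(\chi,\psi)\subseteq L\subseteq\overline k$, then $m(\chi,\psi)\bigl([\psi]_L-[\chi]_L\bigr)=0$.
\end{lem}

\begin{proof}
Let $e_\chi\in L\otimes S$ and $e_\psi\in L\otimes T$ be the central primitive idempotents of $\chi$ and $\psi$. The algebra
\[
C=(L\otimes T)e_\psi\otimes_L\bigl((L\otimes S)e_\chi\bigr)^{\mathrm{op}}
\]
is central simple of degree $\psi(1)\chi(1)$ and has class $[\psi]_L-[\chi]_L$. It acts on $e_\psi(L\otimes X)e_\chi$, which has dimension $m(\chi,\psi)\psi(1)\chi(1)$. The dimension of a simple $C$-module is the degree of $C$ times its index. Hence the index, and with it the order of the class, divides $m(\chi,\psi)$.
\end{proof}

\begin{pa}\label{pa:lattice}
Fix a normal subgroup $\cI\lhd\gal$. Let $\Lambda(S)\subseteq\Z\Irr(S)$ be spanned by the differences $\chi-\chi^\tau$ with $\chi\in\Irr(S)$ and $\tau\in\cI$. It consists of the virtual characters whose coefficients sum to zero on each $\cI$-orbit. Its vectors of norm two are therefore the differences of two distinct characters in one orbit. By equivariance, $\Phi_X(\Lambda(S))\subseteq\Lambda(T)$.

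For a $\gal$-stable sublattice $\Lambda\subseteq\Lambda(S)$, let $\Exc(\Lambda)$ be the set of $\chi\in\Irr(S)$ that are not fixed by $\cI$ and satisfy $\chi-\chi^\tau\in\Lambda$ for all $\tau\in\cI$. This set is $\gal$-stable.
\end{pa}

\begin{prop}\label{prop:exc}
Assume $\Phi_X$ restricts to a bijective isometry $\Lambda_1\to\Lambda_2$ between $\gal$-stable sublattices of $\Lambda(S)$ and $\Lambda(T)$. Then there are a $\gal$-equivariant bijection $\Omega:\Exc(\Lambda_1)\to\Exc(\Lambda_2)$ and a $\gal$-invariant function $\varepsilon:\Exc(\Lambda_1)\to\{\pm1\}$ such that
\begin{equation}\label{eq:exc}
\Phi_X(\chi-\chi^\tau)=\varepsilon(\chi)\bigl(\Omega(\chi)-\Omega(\chi^\tau)\bigr)
\end{equation}
for all $\chi\in\Exc(\Lambda_1)$ and $\tau\in\cI$. On $\cI$-orbits of length two, $\varepsilon$ may be prescribed arbitrarily, subject to $\gal$-invariance. After this choice $\Omega$ and $\varepsilon$ are unique.
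\end{prop}

\begin{proof}
Let $\{\chi_1,\dots,\chi_e\}\subseteq\Exc(\Lambda_1)$ be an $\cI$-orbit. The vectors $v_i=\Phi_X(\chi_1-\chi_i)$, for $2\leqslant i\leqslant e$, lie in $\Lambda(T)$, have norm two, and have pairwise inner product one. Write $v_2=\psi-\psi'$. Every other $v_i$ has the form $\psi-\theta$ or $\theta'-\psi'$, with $\theta,\theta'\notin\{\psi,\psi'\}$. These two forms cannot both occur, since $\langle\psi-\theta,\theta'-\psi'\rangle\leqslant0$. Hence there are distinct $\psi_1,\dots,\psi_e\in\Irr(T)$ and a sign $\varepsilon$ with
\[
\Phi_X(\chi_i-\chi_j)=\varepsilon(\psi_i-\psi_j)\qquad\text{for all }i,j.
\]
If $e\geqslant3$, these data are unique, as $\varepsilon\psi_1$ is the term common to $v_2$ and $v_3$. If $e=2$, then either sign is possible and the sign determines the labelling.

The $\psi_i$ lie in one $\cI$-orbit because their differences lie in $\Lambda(T)$. They form an $\cI$-stable set, being the constituents of the $\cI$-stable family $\{\Phi_X(\chi_i-\chi_j)\}$. So they form a full orbit, which is contained in $\Exc(\Lambda_2)$. The same argument applies to the inverse isometry, so we obtain a bijection on orbits. Set $\Omega(\chi_i)=\psi_i$.

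If $\sigma\in\gal$, then applying $\sigma$ to the displayed equation gives an equation of the same kind for the orbit $\{\chi_i^\sigma\}$. Equivariance therefore follows from uniqueness.
\end{proof}

\begin{lem}\label{lem:class}
In the setting of Proposition~\ref{prop:exc}, let $\chi\in\Exc(\Lambda_1)$ and put $\psi=\Omega(\chi)$. Assume $K=k(\chi)$ is Galois over $k$, and let $\tau\in\cI$ satisfy $\chi^\tau\neq\chi$. For any prime $\ell$ the following hold in $\Br(K)$:
\begin{enumerate}
\item[(i)] if $\ell\nmid m(\chi,\psi)$, then $[\psi]_\ell=[\chi]_\ell$,
\item[(ii)] if $\ell\mid m(\chi,\psi)$, then $\ell\nmid m(\chi^\tau,\psi)$ and $[\psi]_\ell=[\chi^\tau]_\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $k(\psi)=K$ by equivariance, and $k(\chi^\tau)=K$ as $K/k$ is Galois. Taking the inner product of \eqref{eq:exc} with $\psi$ gives
\[
m(\chi,\psi)-m(\chi^\tau,\psi)=\pm1.
\]
So $\ell$ does not divide both multiplicities. Now apply Lemma~\ref{lem:mult} with $L=K$.
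\end{proof}

\section{Ramified Characters}\label{sec:ram}

\begin{pa}
In this section and the next we take $k=F$, and $\cI\lhd\gal$ is the inertia subgroup. Thus a character is ramified exactly when it is moved by $\cI$. For orders and their bimodules, the notation of Section~\ref{sec:exc} refers to the scalar extensions to $F$. If $M$ is as in \ref{pa:setup}, then \eqref{eq:stable} gives
\begin{equation}\label{eq:comp}
\Phi_{M^*}\Phi_M=\mathrm{id}+\Phi_U\qquad\text{and}\qquad\Phi_M\Phi_{M^*}=\mathrm{id}+\Phi_V.
\end{equation}
The following says that the error terms see neither inertia nor Brauer classes.
\end{pa}

\begin{lem}\label{lem:proj}
Let $U$ be a finitely generated projective $(A,A)$-bimodule. Then the following hold:
\begin{enumerate}
\item[(i)] $\Phi_U$ vanishes on $\Lambda(A)$,
\item[(ii)] if $K/F$ is finite and unramified, and $\xi$ is the sum of a $\Gal(\overline F/K)$-orbit on $\Irr(A)$, then $\Phi_U(\xi)$ is the character of a $K\otimes A$-module.
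\end{enumerate}
\end{lem}

\begin{proof}
Choose a finite unramified extension $F'/F$, containing $K$ in case (ii), whose residue field splits $A/J(A)$. Let $\cO'$ be its ring of integers and put $A'=\cO'\otimes A$. Let $A'e_1,\dots,A'e_r$ represent the indecomposable projective $A'$-modules, and let $\pi_i$ be the character of $A'e_i$. Since $A'/J(A')$ is split, the indecomposable projective bimodules are the $A'e_i\otimes_{\cO'}e_jA'$. If $a_{ij}$ denotes the multiplicity of this bimodule in $\cO'\otimes U$, then
\[
\Phi_U(\chi)=\sum_{i,j}a_{ij}\,\chi(e_j)\,\pi_i .
\]
Here $\chi$ is extended $\cO'$-linearly, so that $\chi(e_j)=\dim e_jV_\chi$ is a non-negative integer. Any $\tau\in\cI$ fixes $\cO'$ pointwise, so $\chi^\tau(e_j)=\chi(e_j)^\tau=\chi(e_j)$. This proves (i).

The group $\Gal(F'/K)$ permutes the isomorphism classes of the $A'e_i$, and hence the indices $i$. By the Krull--Schmidt theorem the array $(a_{ij})$ is invariant under this action. The vector $(\xi(e_j))_j$ is invariant too. Hence the non-negative integers $w_i=\sum_ja_{ij}\xi(e_j)$ are constant on orbits.

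Let $\cO_K$ be the ring of integers of $K$. As its residue field is finite, the endomorphism ring of a simple $\cO_K\otimes A$-module is a field. On extending scalars to $\cO'$, such a module therefore becomes the sum of one orbit of simple modules, each with multiplicity one. Passing to projective covers, we see that each orbit sum of the $A'e_i$ is extended from a projective $\cO_K\otimes A$-module. Thus $\Phi_U(\xi)=\sum_iw_i\pi_i$ is afforded over $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:comp} and Lemma~\ref{lem:proj}(i), the maps $\Phi_M$ and $\Phi_{M^*}$ are mutually inverse on $\Lambda(A)$ and $\Lambda(B)$. They are adjoint, so they restrict to isometries. The sets $\Exc(\Lambda(A))$ and $\Exc(\Lambda(B))$ consist of all the ramified characters. Proposition~\ref{prop:exc}, with the sign $+1$ on orbits of length two, now gives an equivariant bijection $\Omega$.

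Assume $F(\chi)/F$ is Galois and choose $\tau\in\cI$ moving $\chi$. By \ref{pa:notn}, the classes $[\chi]$ and $[\chi^\tau]$ in $\Br(F(\chi))$ have the same invariant, so they are equal. Lemma~\ref{lem:class} then gives $[\Omega(\chi)]_\ell=[\chi]_\ell$ for every prime $\ell$.
\end{proof}

\section{Unramified Characters}\label{sec:unram}

\begin{pa}\label{pa:norm}
Throughout this section we keep the hypotheses of Theorem~\ref{thm:B} and fix the prime $\ell$. Let $K/F$ be a finite unramified extension and put $\gal_K=\Gal(\overline F/K)$. Let $x$ be a $\gal_K$-orbit on $\Irr(A)$ whose length is prime to $\ell$. Choosing $\chi\in x$, we define
\[
\alpha_K(x)=|x|^{-1}\inv\bigl([\chi]_{K(\chi)}\bigr)_\ell\in\Q_\ell/\Z_\ell .
\]
This is independent of $\chi$. Since $|x|=[K(\chi):K]$, we have
\begin{equation}\label{eq:norm}
\inv([\chi]_L)_\ell=[L:K]\,\alpha_K(x)
\end{equation}
for every finite extension $L/K(\chi)$. We denote by $\mathcal X(A,K,\alpha)$ the set of such orbits $x$ with $\alpha_K(x)=\alpha$.
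\end{pa}

\begin{prop}\label{prop:orbits}
If $\alpha\neq0$, then $|\mathcal X(A,K,\alpha)|=|\mathcal X(B,K,\alpha)|$.
\end{prop}

\begin{proof}
Let $x$ and $y$ run over all $\gal_K$-orbits on $\Irr(A)$ and $\Irr(B)$, and write $\hat x$, $\hat y$ for the orbit sums. By equivariance there are integers $a_{xy}$ and $b_{yx}$ with
\[
\Phi_M(\hat x)=\sum_ya_{xy}\hat y,\qquad\Phi_{M^*}(\hat y)=\sum_xb_{yx}\hat x.
\]
Adjointness gives $|y|a_{xy}=|x|b_{yx}$.

Now let $x,x'\in\mathcal X(A,K,\alpha)$ and $\chi'\in x'$. As $\alpha\neq0$, the Schur index of $\chi'$ over $K$ is divisible by $\ell$. By Lemma~\ref{lem:proj}(ii), so is $\langle\Phi_U(\hat x),\chi'\rangle$. It follows from \eqref{eq:comp} that
\begin{equation}\label{eq:cong}
\sum_ya_{xy}b_{yx'}\equiv\delta_{x,x'}\pmod\ell .
\end{equation}

Suppose the term indexed by $y$ is non-zero modulo $\ell$. Then $|y|a_{x'y}=|x'|b_{yx'}$ is prime to $\ell$, so $|y|$ is too. Fix $\psi\in y$. Since $a_{xy}=\sum_{\chi\in x}m(\chi,\psi)$ is prime to $\ell$, there is $\chi\in x$ with $\ell\nmid m(\chi,\psi)$. The field $L=K(\chi,\psi)$ is the compositum of Galois extensions of $K$ of degrees $|x|$ and $|y|$, so $\ell\nmid[L:K]$. Lemma~\ref{lem:mult} and \eqref{eq:norm} now show that $\alpha_K(y)=\alpha$.

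We may therefore restrict the sum in \eqref{eq:cong} to $y\in\mathcal X(B,K,\alpha)$. Comparing ranks over $\mathbb F_\ell$ gives $|\mathcal X(A,K,\alpha)|\leqslant|\mathcal X(B,K,\alpha)|$. The reverse inequality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For ramified fields the statement follows from Theorem~\ref{thm:A}. An unramified extension of $F$ is determined by its degree $n=n_\ell n_{\ell'}$. For $\beta\in\Q_\ell/\Z_\ell$, consider the $\gal$-orbits of unramified characters $\chi$ with
\[
[F(\chi):F]=n\qquad\text{and}\qquad\inv(\chi)_\ell=n_{\ell'}\beta.
\]
Let $D(n,\beta)$ be the number of these orbits for $A$ minus the number for $B$. We must show that $D(n,\beta)=0$ for $\beta\neq0$.

Let $K/F$ be unramified of degree $d=\ell^as$, with $\ell\nmid s$. An orbit as above splits into $\gcd(n,d)$ orbits under $\gal_K$, each of length $n/\gcd(n,d)$. This length is prime to $\ell$ exactly when $n_\ell\mid\ell^a$. Moreover $[K(\chi):F(\chi)]=d/\gcd(n,d)$, so in that case each of the smaller orbits $x$ has
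\[
\alpha_K(x)=s\,(\ell^a/n_\ell)\,\beta .
\]
By Theorem~\ref{thm:A}, the ramified characters contribute equally to the two sides of Proposition~\ref{prop:orbits}. Taking $\alpha=s\gamma$ there, for $\gamma\neq0$, we obtain
\[
\sum_{n\,:\,n_\ell\mid\ell^a}\ \ \sum_{\beta\,:\,(\ell^a/n_\ell)\beta=\gamma}\gcd(n,\ell^as)\,D(n,\beta)=0 .
\]
Every $\beta$ occurring here is non-zero. By induction on $a$ we may assume that the terms with $n_\ell<\ell^a$ vanish. Dividing by $\ell^a$ leaves
\[
\sum_{\ell\nmid t}\gcd(t,s)\,D(\ell^at,\gamma)=0\qquad\text{for all $s$ prime to $\ell$}.
\]
Write $\gcd(t,s)=\sum_{c\mid t,\,c\mid s}\varphi(c)$, where $\varphi$ is Euler's function. M\"obius inversion in $s$ shows that, for each $c$ prime to $\ell$, the sum of $D(\ell^at,\gamma)$ over the multiples $t$ of $c$ with $\ell\nmid t$ is zero. Only finitely many terms are non-zero. If there were any, then taking $c$ to be the largest $t$ with $D(\ell^at,\gamma)\neq0$ would give a contradiction. This completes the induction.
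\end{proof}

\section{Finite Groups}\label{sec:groups}

\begin{pa}\label{pa:BS}
We now take $k=\Q$ and let $\cI\lhd\Gal(\overline\Q/\Q)$ be the subgroup fixing all roots of unity of order prime to $p$. A character, or a character value, is $p$-rational when it is fixed by $\cI$.

We need the following theorem of Benard--Schacher \cite{BS}, see also \cite[Ch.~6]{Yam}. If $\chi\in\Irr(G)$ has Schur index $m$ over $\Q$, then $\Q(\chi)$ contains a primitive $m$th root of unity $\zeta$. Moreover, if $\zeta^\sigma=\zeta^r$, then the local invariants of $[\chi]$ at a place and at its image under $\sigma$ differ by the factor $r$. For $\sigma\in\cI$ we have $r\equiv1\pmod{m_{p'}}$, and hence
\begin{equation}\label{eq:BS}
[\chi^\tau]_\ell=[\chi]_\ell\qquad\text{for all }\tau\in\cI\text{ and all primes }\ell\neq p.
\end{equation}
\end{pa}

\begin{lem}\label{lem:TI}
In the setting of \ref{pa:exc}, restriction and induction are mutually inverse isometries between the virtual characters of $G$ supported on $\Sigma$ and those of $H$ supported on $\Sigma\cap H$.
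\end{lem}

\begin{proof}
The set $\Sigma$ is closed under conjugation, so both maps respect the support conditions. An element of $\Sigma$ commutes with its $p$-part, and so it also has exactly one fixed point on $G/H$. If $\xi$ is supported on $\Sigma$, it follows that
\[
\Ind_H^G\Res_H^G(\xi)=\xi\cdot\Ind_H^G(1_H)=\xi.
\]
If $h\in\Sigma\cap H$, then its only fixed point is the coset $H$. Hence $\Ind_H^G(\eta)(h)=\eta(h)$ for every class function $\eta$ on $H$. So the two maps are mutually inverse, and they are isometries by Frobenius reciprocity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Regard $X=\Q G$ as a $(\Q H,\Q G)$-bimodule, so that $\Phi_X=\Res_H^G$. Let $\Lambda_1\subseteq\Lambda(\Q G)$ and $\Lambda_2\subseteq\Lambda(\Q H)$ consist of the elements supported on $\Sigma$ and $\Sigma\cap H$ respectively. These lattices are Galois-stable, and we have $\Exc(\Lambda_1)=\Exc(G)$ and $\Exc(\Lambda_2)=\Exc(H)$. By Lemma~\ref{lem:TI} and \ref{pa:lattice}, the map $\Phi_X$ is a bijective isometry $\Lambda_1\to\Lambda_2$. Thus Proposition~\ref{prop:exc} applies.

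On an $\cI$-orbit of length two, take the sign $+1$ if the resulting multiplicity $m(\chi,\Omega(\chi))$ is prime to $p$, and take $-1$ otherwise. Changing the sign interchanges the two images. So Lemma~\ref{lem:class}(ii) shows that, in either case,
\begin{equation}\label{eq:two}
p\nmid m(\chi,\Omega(\chi))\qquad\text{on orbits of length two.}
\end{equation}
This rule is invariant under Galois automorphisms and under automorphisms of $G$ stabilising $H$. Uniqueness in Proposition~\ref{prop:exc} therefore gives (i).

Put $\psi=\Omega(\chi)$. For $\ell\neq p$, Lemma~\ref{lem:class} and \eqref{eq:BS} give $[\psi]_\ell=[\chi]_\ell$. The same holds for $\ell=p$ if $p\nmid m(\chi,\psi)$. Assume then that $p\mid m(\chi,\psi)$. By \eqref{eq:two}, the $\cI$-orbit of $\chi$ has length $e\geqslant3$. Consider the map $\chi'\mapsto[\chi']_p$ from this orbit to $\Br(\Q(\chi))$. It is $\cI$-equivariant, so its non-empty fibres all have the same size. By Lemma~\ref{lem:class}(ii), the fibre over $[\psi]_p$ has at least $e-1>e/2$ elements. It is therefore the whole orbit, and $[\chi]_p=[\psi]_p$. This proves (ii).
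\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Put $H=N_G(P)$. We may assume $H\neq G$, so that $P\neq1$ and $H\cap H^g$ is a $p'$-group for all $g\notin H$.

We first recall why $\Z_pG$ and $\Z_pH$ are stably equivalent. Let $M=\Z_pG$ as a $(\Z_pH,\Z_pG)$-bimodule. The $(\Z_pH,\Z_pH)$-bimodule $M\otimes_{\Z_pG}M^*\cong\Z_pG$ is the sum of $\Z_pH$ and of the permutation modules on the other double cosets. These have $p'$-stabilisers, so they are projective. Next, $P$ fixes one point of $G/H$ and acts freely on the rest, so $\Z_p[G/H]\cong\Z_p\oplus Q$ with $Q$ projective. Inducing from the diagonal subgroup of $G\times G$ shows that $M^*\otimes_{\Z_pH}M$ is the sum of $\Z_pG$ and a projective bimodule.

Defect groups are intersections of two Sylow subgroups, so every block of $G$ has defect group $1$ or $P$. By Kessar--Malle \cite{KM}, all characters in a block with abelian defect groups have height zero. Hence each $\chi\in\Irr(G)$ has either defect zero or degree prime to $p$. A character of defect zero is $p$-rational and is afforded by a projective module over the ring of integers of $\Q_p(\chi)$, so its Hasse invariant is zero. Also $\Irr(H)=\Irr_{p'}(H)$ by It\^o's theorem \cite[Thm.~6.15]{Isa}. Consequently, in both groups, every character that is not $p$-rational or has non-zero Hasse invariant has degree prime to $p$.

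We define $\Omega$ in three steps. On the characters that are not $p$-rational we use Theorem~\ref{thm:C}, which gives (iii). On the $p$-rational characters with $\inv(\chi)_\ell\neq0$ we use Theorem~\ref{thm:B}, matching both $\Q_p(\chi)$ and $\inv(\chi)_\ell$. Since $|\Irr_{p'}(G)|=|\Irr_{p'}(H)|$ by \cite{CS}, equally many characters remain on each side. All of them have $\inv(\chi)_\ell=0$, and we match them arbitrarily. This gives (i) and (ii).

Finally, for odd $p$ the Schur index over $\Q_p$ of a character of a finite group divides $p-1$, see \cite[Ch.~4]{Yam}. If $p$ is a Fermat prime, then all Hasse invariants are $2$-primary, and the last statement follows from (i).
\end{proof}

\begin{thebibliography}{RSF25}

\bibitem[BS72]{BS} M.~Benard and M.~M. Schacher, \emph{The Schur subgroup II}, J. Algebra \textbf{22} (1972), 378--385.

\bibitem[Bro94]{Bro} M.~Brou\'e, \emph{Equivalences of blocks of group algebras}, in: Finite Dimensional Algebras and Related Topics, Kluwer, 1994, 1--26.

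\bibitem[CS26]{CS} M.~Cabanes and B.~Sp\"ath, \emph{The McKay conjecture on character degrees}, Ann. of Math. (2026).

\bibitem[FT26]{FT} A.~Farmar and J.~Taylor, \emph{Turull's conjecture for finite reductive groups at the defining prime}, arXiv:2612.50665.

\bibitem[Fei83]{Fei} W.~Feit, \emph{The computations of some Schur indices}, Israel J. Math. \textbf{46} (1983), 274--300.

\bibitem[Isa76]{Isa} I.~M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem[KL18]{KL} R.~Kessar and M.~Linckelmann, \emph{Descent of equivalences and character bijections}, in: Geometric and Topological Aspects of the Representation Theory of Finite Groups, Springer, 2018, 181--212.

\bibitem[KM13]{KM} R.~Kessar and G.~Malle, \emph{Quasi-isolated blocks and Brauer's height zero conjecture}, Ann. of Math. \textbf{178} (2013), 321--384.

\bibitem[Mor26]{Mor} A.~Moret\'o, \emph{The main problem of block theory: picky elements and subnormalizers}, arXiv:2604.24565.

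\bibitem[Nav04]{Nav} G.~Navarro, \emph{The McKay conjecture and Galois automorphisms}, Ann. of Math. \textbf{160} (2004), 1129--1140.

\bibitem[RSF25]{RSF} L.~Ruhstorfer and A.~A. Schaeffer Fry, \emph{The McKay--Navarro conjecture for the prime $2$}, Adv. Math. (2025).

\bibitem[SFT20]{SFT} A.~A. Schaeffer Fry and J.~Taylor, \emph{Galois automorphisms and classical groups}, arXiv preprint, 2020.

\bibitem[Ser79]{Ser} J.-P. Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[Tur08]{Tur} A.~Turull, \emph{Strengthening the McKay conjecture to include local fields and local Schur indices}, J. Algebra \textbf{319} (2008), 4853--4868.

\bibitem[Yam74]{Yam} T.~Yamada, \emph{The Schur Subgroup of the Brauer Group}, Lecture Notes in Mathematics 397, Springer, 1974.

\end{thebibliography}

\end{document}
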